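\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{On flypes, mirrors and branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey, Kawamuro and Plamenevskaya showed that contact cyclic branched covers fail to separate certain transverse links coming from Legendrian mirrors and from negative flypes. We give a short proof of their theorem. It uses one rotation of the 3-sphere and the lantern relation, which turns a negative flype into a positive one in the double cover. We then ask whether the contactomorphisms can preserve co-orientations. For flypes they can, in every degree and every braid index. For mirrors, in general, they cannot.
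\end{abstract}
\maketitle

\section{Introduction}

This paper is about transverse links in the standard contact sphere $(S^3,\xi_{std})$. For such a link $T$ and an integer $p\geq 2$, the $p$-fold cyclic branched cover $\Sigma_p(T)$ inherits a contact structure $\xi_p(T)$.

The smooth type and the self-linking number do not classify transverse knots \cite{EH, BM, NOT}, and many of the known examples are pairs of closed braids that differ by a negative flype. This raises the following question, studied in \cite{Pl, HKP} and asked again in \cite{KN}.

\begin{question}\label{quest}
Can the contact manifolds $(\Sigma_p,\xi_p)$ separate two transverse knots with the same smooth type and self-linking number?
\end{question}

Our purpose is to give a short proof of the main theorem of \cite{HKP}, which rules out several candidates.

\begin{theorem}[Harvey--Kawamuro--Plamenevskaya]\label{main}
The contact manifolds $(\Sigma_p(T_1),\xi_p(T_1))$ and $(\Sigma_p(T_2),\xi_p(T_2))$ are contactomorphic in each of the following cases.
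\begin{itemize}
\item[(a)] The degree $p$ is arbitrary, $T_1=L^+$ is the positive push-off of a Legendrian link $L$, and $T_2=\bar L^-$ is the negative push-off of its Legendrian mirror.
\item[(b)] The degree $p$ is arbitrary, and $T_1,T_2$ are closed 3-braids that differ by a negative flype.
\item[(c)] The degree is $2$, and $T_1,T_2$ are closed braids of any index that differ by a negative flype.
\end{itemize}
\end{theorem}

The original proof builds contact surgery diagrams for the covers and compares them. For (c) it also uses an overtwistedness criterion, a computation of homotopy invariants, and Eliashberg's classification of overtwisted structures. Our proof, in Section~\ref{proof}, needs none of this. In (a) and (b), a rotation of $S^3$ carries one link to the other. For (c), we stabilize the open book of the cover twice, and the lantern relation replaces the negative crossing by a positive one. What remains is a positive flype, which follows from the braid relation.

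Here a \emph{contactomorphism} is a diffeomorphism taking one plane field to the other. We call it \emph{co-oriented} if it also matches the co-orientations. The map we construct for (c) is co-oriented, while those for (a) and (b) are not. Contact structures in \cite{HKP} are co-oriented, so Theorem~\ref{main} can also be read in this stricter sense. Section~\ref{coor}, which is not needed for the proof just described, settles that reading. Parts (b) and (c) remain true, and have a common generalization.

\begin{theorem}\label{allp}
If two closed braids of any index differ by a negative flype, then for every $p\geq2$ there is a co-oriented contactomorphism between their $p$-fold cyclic branched covers.
\end{theorem}

Part (a), however, is false in the stricter sense, so it cannot be improved.

\begin{theorem}\label{sharp}
There is a Legendrian knot $L$ for which no contactomorphism between the branched double covers of $L^+$ and $\bar L^-$ is co-oriented.
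\end{theorem}

Several ingredients come from earlier work. That mirroring conjugates the contact structure of the cover is shown in \cite[Propositions 5.1 and 5.3]{HKP} through surgery diagrams; we apply the symmetry to the branch set instead. Lemma~\ref{positive} is the familiar computation for a positive flype \cite{BM}, \cite[Section 2.1]{LNS}, done on an arbitrary page. The lantern relation has been combined with stabilization to handle left-handed twists by Lisca--Stipsicz \cite{LS} and Wand \cite{Wa}. The proof of Theorem~\ref{allp} opens with a braid computation from \cite[Theorem 5.9]{HKP}, which we redo, and it was guided by the equivalence of negative flypes with $SZ$ moves \cite{LNS}. For planar graphs, Lemma~\ref{vertex} also follows from the classification of Lambert-Cole and O'Donnol \cite{LO}. No result of \cite{HKP} is assumed.

\section{Preliminaries}

We recall what is needed about braids, open books and branched covers. See \cite{Et2, FM} for background. The \emph{conjugate} $\bar\xi$ of $\xi$ is the same plane field with the opposite co-orientation.

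\subsection{Transverse links and braids}

On the complement of a point of $S^3$ we may write $\xi_{std}$ as the kernel of $dz-y\,dx$ or of $dz+x\,dy-y\,dx$. In either model, complex conjugation of $S^3\subset\mathbb C^2$ is the rotation
$$
r(x,y,z)=(x,-y,-z),
$$
and it changes the sign of the contact form.

The \emph{Legendrian mirror} of an oriented Legendrian link $L$ is $\bar L=r(L)$. The push-offs $L^\pm$ are the two sides of a thin ribbon tangent to $\xi_{std}$ along $L$. They are labelled by the sign of the contact form on the direction of $L$.

In the second model, closed braids about the $z$-axis are transverse links. A \emph{negative flype} exchanges the closures of
\begin{equation}\label{flype}
\sigma_1^m\,v\,\sigma_1^{-1}\,w \qquad\text{and}\qquad \sigma_1^{-1}\,v\,\sigma_1^m\,w,
\end{equation}
where $m\in\ZZ$ and $v,w$ are words in $\sigma_2,\dots,\sigma_{n-1}$.

\subsection{Open books}\label{books}

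We write $D_a$ for the right-handed Dehn twist along a curve $a$. We write $\phi\sim\psi$ if the open books with these monodromies support contact manifolds related by a co-oriented contactomorphism. Two moves have this property \cite{Gi, Et2}:
\begin{itemize}
\item conjugation by an orientation-preserving diffeomorphism of the page, which may permute boundary components;
\item \emph{stabilization}: attach a 1-handle to the page and replace $\phi_1\phi_2$ by $\phi_1D_b\phi_2$, where $b$ crosses the cocore once.
\end{itemize}
The twist may be inserted in the middle of the word because $\phi_1D_b\phi_2=D_{\phi_1(b)}\phi_1\phi_2$.

We use the lantern relation \cite[Section 5.1]{FM} in the following form. Take an annulus with core $a$ and boundary $a'\cup a''$, and in it a small disk $E$ meeting $a$ in an arc. Make two holes in $E$, one on each side of $a$, with boundary twists $D_1$ and $D_2$. Let $\rho$ be the right-handed half twist in $E$ that exchanges the holes and has $\rho^2=D_{\partial E}$. The three interior curves of the lantern are $a$, $\rho(a)$ and $\partial E$. Since $D_{\rho(a)}D_{\partial E}=\rho D_a\rho$, the relation reads
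\begin{equation}\label{lantern}
D_a\,\rho\,D_a\,\rho=D_{a'}D_{a''}D_1D_2 .
\end{equation}
This is the framed version of the identity $\sigma_1^2\sigma_2\sigma_1^2\sigma_2=(\sigma_1\sigma_2)^3$. The right-hand side commutes with $D_a$ and $\rho$.

\subsection{The contact structure on the cover}\label{cover}

The cover $\Sigma_p(T)$ is defined by sending every oriented meridian to $1\in\ZZ/p$. The pull-back of the contact form is contact away from the branch set. A small perturbation near that set gives $\xi_p(T)$, whose isotopy class does not depend on the choices \cite{Go, Pl}.

Suppose $T$ is a closed braid, viewed as a mapping class of a disk with marked points $q_1,\dots,q_n$ in a horizontal row. Then $\xi_2(T)$ is supported by an open book whose page is the double cover of the disk branched at these points. The monodromy is obtained by replacing each $\sigma_i$ with the Dehn twist along the preimage of the segment $q_iq_{i+1}$ \cite{Pl}.

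\section{Mirrors and Flypes}\label{proof}

In this section we prove Theorem~\ref{main}.

\subsection{Mirrors}

\begin{prop}\label{mirror}
For every transverse link $T$ and every $p\geq 2$, the rotation $r$ lifts to a contactomorphism $\Sigma_p(T)\to\Sigma_p(r(T))$ that reverses the co-orientation.
\end{prop}

\begin{proof}
The link $r(T)$ is transverse, and its transverse orientation is opposite, on every component, to the one pushed forward from $T$. Thus $r$ changes the sign of the homomorphism to $\ZZ/p$ and preserves its kernel, so $r$ lifts. The lift takes the pulled-back form to the negative of the pulled-back form, and we may perturb the two forms compatibly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
The map $r$ takes the ribbon of $L$ to that of $\bar L$ and changes the sign of the contact form. Hence $r(L^+)=\bar L^-$, and (a) follows.

Next, $r$ preserves distance from the $z$-axis and the signs of crossings, and it reverses the angle around the axis. It therefore takes the closure of a word to the closure of that word read backwards. When $n=3$, the words $v,w$ in \eqref{flype} are powers of $\sigma_2$. The first braid read backwards is then $w\sigma_1^{-1}v\sigma_1^m$, a conjugate of the second. This gives (b).
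\end{proof}

\subsection{Flypes in an open book}

Let $S$ be a page, $a\subset S$ a simple closed curve, and $c$ a properly embedded arc crossing $a$ once. Put $A=D_a$ and fix $m\in\ZZ$. Let $v,w$ be orientation-preserving diffeomorphisms of $S$ that are the identity near $c$. They may permute boundary components, as long as $vw$ fixes $\partial S$ pointwise.

\begin{lemma}\label{positive}
$A^m\,v\,A\,w\ \sim\ A\,v\,A^m\,w$.
\end{lemma}

\begin{proof}
Attach a 1-handle at the ends of $c$, close up $c$ through it to a curve $b$, and put $B=D_b$. Then $B$ commutes with $v$ and $w$. Since $a$ and $b$ meet once, $ABA=BAB$. Hence $A^jBA=BAB^j$ and $B^jAB=ABA^j$ for all $j$. Stabilizing, conjugating by $B$ and destabilizing, we get
\begin{align*}
A^m vAw &\sim A^{m-1}BA\,vAw = BAB^{m-1}\,vAw\\
&\sim Av\,B^{m-1}AB\,w = Av\,ABA^{m-1}\,w\sim AvA^mw. \qedhere
\end{align*}
\end{proof}

\begin{prop}\label{negative}
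$A^m\,v\,A^{-1}\,w\ \sim\ A^{-1}\,v\,A^m\,w$.
\end{prop}

\begin{proof}
Choose a strip around $c$ on which $v$ and $w$ are the identity. In this strip, but away from $c$, take a disk $E$ and make two holes as in \eqref{lantern}. The curves $a'$ and $a''$ are the copies of $a$ pushed across one hole or the other.

Join each hole to $\partial S$ by an arc in the strip that misses $a$. Cutting along these arcs recovers $S$, so they are the cocores of two new handles. The curve $a'$ crosses one of them once, and $a''$ crosses the other once. Therefore, on either side of the proposition, replacing $A^{-1}$ by $A^{-1}D_{a'}D_{a''}$ is a double stabilization. By \eqref{lantern},
$$
A^{-1}D_{a'}D_{a''}=\rho A\rho\,\varepsilon,\qquad \varepsilon=(D_1D_2)^{-1}.
$$
The map $\varepsilon$ commutes with all the others. The map $\rho$ is supported in $E$, so it commutes with $v,w$ and is the identity near $c$. Now
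\begin{align*}
A^m vA^{-1}w &\sim A^m\,(v\rho)\,A\,(\rho\varepsilon w) &&\text{by stabilizing twice}\\
&\sim A\,(v\rho)\,A^m\,(\rho\varepsilon w) &&\text{by Lemma~\ref{positive}}\\
&\sim (\rho A\rho\,\varepsilon)\,v\,A^m\,w &&\text{by conjugating by $\rho$}\\
&\sim A^{-1}vA^mw &&\text{by destabilizing twice.}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Use the open books of Subsection~\ref{cover}. Let $a$ be the preimage of the segment $q_1q_2$, and let $c$ be the preimage of the segment running left from $q_1$ to the boundary. The arc $c$ crosses $a$ once and misses the curves corresponding to $\sigma_2,\dots,\sigma_{n-1}$. The braids \eqref{flype} thus lift to the two sides of Proposition~\ref{negative}.
\end{proof}

\section{Can the co-orientation be preserved?}\label{coor}

The proof of Theorem~\ref{main} is complete. We turn to Theorems~\ref{allp} and~\ref{sharp}.

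\subsection{Flypes in every degree}

We need three standard facts.

\smallskip
(F1) An open book with marked points on its page, permuted by the monodromy, describes a transverse link in a contact manifold. This pair is unchanged by the moves of Subsection~\ref{books}. It is also unchanged by the \emph{positive Markov move}: add a marked point in a collar of any boundary component, and insert a right-handed half twist joining it to an old marked point \cite{Pa, BVV}. In this subsection $\sim$ denotes equivalence under these moves. The branched cover is supported by the lifted open book, as one sees by pulling back an adapted contact form.

\smallskip
(F2) An arc $s$ joining two marked points lifts to a graph $\Theta$ with two vertices and cyclically ordered edges $e_1,\dots,e_p$. The half twist along $s$ lifts to the monodromy of the singularity $z_1^2+z_2^p$, which is a product of Dehn twists along the cycles $e_j\cup e_{j+1}$ \cite{AGV}. Realize $\Theta$ as a Legendrian graph on the page \cite{Ho}. A Dehn twist along a Legendrian curve on a page is a contact surgery \cite{Et2}. So inserting the $k$-th power of the half twist changes the cover by contact $(\pm1)$-surgeries on a list of these cycles, with corners rounded, each pushed a little further along the Reeb flow than the last. The result depends only on $k$ and the Legendrian isotopy class of $\Theta$ with its numbered edges.

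\smallskip
(F3) Stabilize an open book by making a hole next to the boundary and twisting around it. Slide an edge of a Legendrian graph on the page across this hole, along an arc otherwise disjoint from the graph. The effect is a Legendrian stabilization of that edge, whose sign is determined by the side from which the arc leaves the edge. This is \cite[Lemma 3.3]{Et1}, which is stated for knots and is local in nature.

\begin{lemma}\label{vertex}
Let $O$ be a vertex of a Legendrian graph $G$, with $p$ distinct edges oriented away from it. Let $G_+$, respectively $G_-$, be obtained by stabilizing each of these edges once positively, respectively negatively. Then $G_+$ and $G_-$ are Legendrian isotopic, edge to corresponding edge.
\end{lemma}

\begin{proof}
We work with fronts in a Darboux ball around $O$, using the Reidemeister moves for Legendrian graphs \cite{OP}. Arrange that all edges leave $O$ to the right, one above another. A positive braid word on $p$ strands can be inserted just to the right of $O$, with one crossing for each letter. By the third Reidemeister move, the result depends only on the braid. Let $\tau$ be the word in which the lowest strand rises across all the others, and $\tau'$ the word in which the highest strand descends across all the others.

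Suppose $O$ is followed by $\tau$. Swing the lowest edge round to the left of $O$. It now leaves $O$ leftwards, turns down at a cusp, passes below $O$ and rises across the other edges. Push the rising strand across $O$. The edge then turns down at the cusp, crosses itself and passes above $O$. A cusp followed by a crossing of its two branches is a stabilized cusp. So we have the positive stabilization of an edge that turns up at the cusp and passes above $O$, and such an edge swings back to the highest position on the right.

We have traded $\tau$ for a positive stabilization of the edge that rose. Slide the zigzag outwards and repeat. Each edge rises once in $\tau^p$, so inserting $\tau^p$ gives $G_+$. Reflecting all fronts in the horizontal axis shows that inserting $(\tau')^p$ gives $G_-$. But $\tau^p$ and $(\tau')^p$ are both the full twist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allp}]
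We show that both covers arise from one contact manifold by the operation (F2), performed along graphs related as in Lemma~\ref{vertex}.

\smallskip
\emph{Step 1: add a strand.} Add a marked point $q_0$ on the left, and write $x=\sigma_0$, $y=\sigma_1$. Then $x$ commutes with the words $v,w$ of \eqref{flype}. For all $i,j\in\ZZ$, a Markov move and a conjugation give
$$
y^ivy^jw\sim y^{i-1}xy\,vy^jw=xyv\,x^{i-1}y^jw\sim x^{i-1}y^jx\,wyv=x^iyx^j\,W,
$$
where $W=y^{-1}wyv$ does not involve $x$. Put $k=m-1$. The braid relation gives $x^myx^{-1}=y^{-1}x^{-1}y^kx^2y$, and the same identity read backwards. Hence the two links are represented by
\begin{equation}\label{step1}
y^{-1}\,(x^{-1}y^kx^2)\,y\,W\qquad\text{and}\qquad y\,(x^2y^kx^{-1})\,y^{-1}\,W .
\end{equation}

\emph{Step 2: trade the new strand for a hole.} Make a hole to the left of $q_0$. Let $d$, $u$, $t$ be the Dehn twists along round curves enclosing, respectively, the hole; the hole and $q_0$; the hole, $q_0$ and $q_1$. Then $d$ is central, $u$ commutes with $y$, and $t$ commutes with $u$ and $x$. With $q_0,q_1$ in place of its two holes, \eqref{lantern} becomes $uxux=td$. Thus $xux=td\,u^{-1}$ and $x^{-1}=uxu\,(td)^{-1}$.

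Replacing $x^2$ by $xux$ in \eqref{step1} is a stabilization. It turns the two bracketed words into
$$
x^{-1}y^k\,xux=ux\;t^{-1}y^kt\qquad\text{and}\qquad xux\,y^kx^{-1}=ty^kt^{-1}\;xu .
$$
Now $x$ occurs only once, and all other letters are supported outside a collar of the hole containing $q_0$. We may therefore undo a Markov move at the hole. This deletes $x$ and $q_0$, and $u$ becomes $d$. The two links are now represented on the annulus by $\gamma_1^k\,Wd$ and $\gamma_2^k\,Wd$, where
$$
\gamma_1=(ty)^{-1}\,y\,(ty),\qquad \gamma_2=(yt)\,y\,(yt)^{-1}.
$$

Let $s$ be the segment $q_1q_2$. The maps $\gamma_1,\gamma_2$ are the half twists along $s_1=y^{-1}t^{-1}(s)$ and $s_2=yt(s)$. The curve of $t$ now encloses only the hole and $q_1$, so $t^{\pm1}(s)$ is $s$ slid once across the hole. Since $y$ preserves $s$ and is supported near it, $s_1$ and $s_2$ are also obtained from $s$ by one such slide.

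\smallskip
\emph{Step 3: pass to the cover.} The open book $Wd$ is a stabilization of the closed braid $W$, and the boundary of the hole does not link the braid. This remains so after twisting along $s_i$, which takes place in a ball disjoint from the binding. The hole therefore lifts to $p$ holes, and $d$ lifts to one twist around each.

Let $\Theta$ and $\Theta_i$ be the preimages of $s$ and $s_i$ in the cover determined by $Wd$. Each edge of $\Theta_i$ is an edge of $\Theta$ slid across its own hole. By the deck symmetry, these $p$ slides are all to the same side. So by (F3), $\Theta_i$ is $\Theta_+$ or $\Theta_-$. Whichever signs occur, $\Theta_1$ and $\Theta_2$ are Legendrian isotopic by Lemma~\ref{vertex}. By (F2), inserting $\gamma_1^k$ and inserting $\gamma_2^k$ give the same co-oriented contact manifold.
\end{proof}

\subsection{A counterexample for mirrors}

\begin{proof}[Proof of Theorem~\ref{sharp}]
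Let $N$ be large, and let $T$ be the transverse knot given by the 3-braid
$$
\Delta^{4N}\beta,\qquad \Delta^2=(\sigma_1\sigma_2)^3,\qquad \beta=\sigma_1\sigma_2^{-3}\sigma_1^2\sigma_2^{-4}.
$$
Write $(Y,\xi)$ for its double cover. Every transverse knot is the positive push-off of a Legendrian knot. By Proposition~\ref{mirror}, it is enough to show that no diffeomorphism of $Y$ takes $\xi$ to $\bar\xi$. The page $F$ of the open book of $Y$ is a torus with one hole, and $\Delta^4$ lifts to $D_{\partial F}$.

\smallskip
\emph{The structures $\xi$ and $\bar\xi$ are not isotopic.} The open book $(F,D_{\partial F})$ is that of the function $z_3$ on the singularity $z_1^2+z_2^3+z_3^6=0$, so it supports the canonical contact structure on the link \cite{CNP}. The minimal resolution is a disk bundle over a torus $C$ of square $-1$, and $\langle c_1,C\rangle=-1$ by adjunction. A minimal strictly pseudoconvex surface becomes Stein after a small deformation \cite{BdO}, so this disk bundle is a Stein filling with the same $c_1$.

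For large $N$ the braid $\Delta^{4N-4}\beta$ is positive. Hence $(Y,\xi)$ is obtained from that link by Legendrian surgeries, and it has a Stein filling $(X,J)$ with $\langle c_1(J),C\rangle=-1$. The Stein structure $-J$ induces $\bar\xi$, and $\langle c_1(-J),C\rangle=1$. By a theorem of Lisca and Mati\'c \cite{LM}, Stein structures on $X$ that induce isotopic co-oriented contact structures have the same $c_1$. The claim follows.

\smallskip
\emph{Every orientation-preserving diffeomorphism $f$ of $Y$ preserves $\xi$ up to isotopy.} The complement of the binding $B$ is the punctured torus bundle with monodromy
$$
M=UV^3U^2V^4,\qquad U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad V=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$
It is hyperbolic and independent of $N$, and different $N$ give different filling slopes. By Thurston's Dehn filling theorem \cite{Th}, for large $N$ the manifold $Y$ is hyperbolic and $B$ is its unique shortest closed geodesic. Every diffeomorphism of a closed hyperbolic 3-manifold is isotopic to an isometry \cite{GMT}, so we may assume $f(B)=B$. Since $b_1(Y\setminus B)=1$, a further isotopy makes $f$ permute the pages.

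If $f$ reversed the circle of pages, then $M$ would be conjugate in $GL_2(\ZZ)$ to $M^{-1}$, and hence to its transpose $U^4V^2U^3V$. But the cyclic sequence of exponents of a positive word in $U,V$ is a conjugacy invariant, being the period of the associated continued fraction, and $(4,2,3,1)$ is not a cyclic shift of $(1,3,2,4)$. So $f$ preserves the oriented open book, and $f_*\xi$ is isotopic to $\xi$ \cite{Gi}.

\smallskip
A diffeomorphism taking $\xi$ to $\bar\xi$ would preserve the orientation of $Y$, so the two claims exclude it.
\end{proof}

\begin{remark}
This example contradicts \cite[Proposition 5.4]{HKP}, which asserts that $\xi_p(T)$ is always isomorphic to its conjugate. The involution used there sends each generator to the inverse of a generator. It therefore sends a word to the inverse of a word read \emph{backwards}, and the argument yields only Proposition~\ref{mirror}. For 3-braids that admit a negative flype the assertion does hold, by Proposition~\ref{mirror} and Theorem~\ref{allp}.
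\end{remark}

\end{document}
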